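\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{Cacti and Lusztig subgroups in type $B$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hecke}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Cact}{\mathsf{Cact}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bt}{\mathbf{t}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}
\begin{document}
\begin{abstract}
We define Lusztig subgroups for Weyl groups of type $B$ with unequal parameters and recover them from the cactus group. The stabilizer of a left cell acts on the cell through the dual of its Lusztig subgroup, and it is transitive on every nonempty intersection with a right cell. Our cells come from the ring of leading coefficients. They refine Kazhdan--Lusztig cells, and agree with them when Lusztig's conjectures P1--P15 hold.
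\end{abstract}
\maketitle

\section{Introduction}
\subsection{Cells}
Let $W=W_n$ be the Weyl group of type $B_n$, with simple reflections $s_0,\ldots,s_{n-1}$, where $s_0s_1$ has order $4$. Fix weights $L(s_0)=kc$ and $L(s_i)=c$ for $i>0$, where $c$ and $kc$ are positive integers. The Hecke algebra $\Hecke$ over $\Z[v^{\pm1}]$ has the standard basis $T_w$, with
$$(T_s-v^{L(s)})(T_s+v^{-L(s)})=0.$$

The leading terms of the $T_w$ in the irreducible representations form a basis $t_w$ of a semisimple real algebra $J$. This construction is due to Geck \cite{G2} and is recalled in Section \ref{SS_J}. In this paper a {\it left cell} is a minimal nonempty subset $\Gamma\subset W$ such that the $t_w$, $w\in\Gamma$, span a left ideal. We denote this ideal by $[\Gamma]$. The {\it right cells} are the sets $\Gamma^{-1}$.

Every Kazhdan--Lusztig left cell is a union of left cells. If Lusztig's conjectures P1--P15 \cite[14.2]{Lu2} hold, then $J$ is his asymptotic ring and the two kinds of cells coincide \cite{G2,G3}. The conjectures are known for $k\in\{\frac12,1,\frac32,2\}$ and for $k>n-1$, see \cite{Lu2,G3}.

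For equal parameters, Lusztig \cite{Lu1} attached to each left cell a subgroup of a certain finite group. These subgroups control the structure of $J$ \cite{BFO}.

\subsection{Cacti}
The cactus group $\Cact_W$ has a generator $\tau_I$ for each connected subdiagram $I$. The generators are involutions, $\tau_I$ commutes with $\tau_{I'}$ if $I\cup I'$ is disconnected, and $\tau_{I'}\tau_I\tau_{I'}=\tau_{I^*}$ if $I\subset I'$. Here $I^*$ is the conjugate of $I$ by the longest element $w_{I'}$.

Losev \cite{Lo} used wall-crossing functors to make $\Cact_W\times\Cact_W$ act on $W$. Bonnaf\'e \cite{B} extended this action to unequal parameters, under some of P1--P15. Rouquier and White \cite{RW} proposed a description of it inside $J$. Dos Santos and Parkinson \cite{DP} proved this description assuming P1--P15. In Section \ref{SS_cact} we use it to define the action for all weights. Unless stated otherwise, $\Cact_W$ acts through the first factor, which preserves right cells and permutes left cells.

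Put $\tau_j=\tau_{\{s_0,\ldots,s_{j-1}\}}$. The elements $\tau_1,\ldots,\tau_n$ commute. Let $G\subset\Cact_W$ be the subgroup they generate.

\subsection{Main result and motivations}
Suppose that $k\in\Z$. Then the irreducible $J$-modules fall into families. The members $\bar E_M$ of a family are indexed by the $r$-element subsets $M$ of a set $Z\subset\Z$ with $2r+k$ elements, see Section \ref{SS_symb}.

By a {\it matching} on $Z$ we mean a set $\alpha$ of $r$ disjoint pairs, called arcs, such that no two arcs cross and no unmatched point lies between the ends of an arc. Let $U(\alpha)$ be the set of all $M$ that consist of one end of each arc. It is a torsor for the subgroup $H(\alpha)\subset\mathbb F_2^Z$ spanned by the arcs. Each left cell also has a {\it residue sequence} in $\Z^n$, which records the orders of growth of the Jucys--Murphy elements, see Section \ref{SS_JM}.

\begin{Thm}\label{Thm:main}
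Let $k$ be a positive integer, and let $\Gamma,\Gamma'$ be left cells.
\begin{itemize}
\item[(i)] There are a family and a matching $\alpha_\Gamma$ with $[\Gamma]\cong\bigoplus_{M\in U(\alpha_\Gamma)}\bar E_M$. Every matching occurs. The cactus group preserves $H_\Gamma:=H(\alpha_\Gamma)$.
\item[(ii)] The group of permutations of $\Gamma$ induced by its stabilizer in $\Cact_W$ is the character group $H_\Gamma^\vee$. All these permutations come from $G$. The group $H_\Gamma^\vee$ is simply transitive on $\Gamma\cap\Gamma^{-1}$. After a change of signs, the $t_w$ with $w\in\Gamma\cap\Gamma^{-1}$ multiply as the elements of $H_\Gamma^\vee$.
\item[(iii)] The set $\Gamma'^{-1}\cap\Gamma$ is empty or a single $H_\Gamma^\vee$-orbit. Hence two elements of a right cell are $\Cact_W$-conjugate if and only if their left cells are.
\item[(iv)] If $[\Gamma]\cong[\Gamma']$, then some isomorphism between them matches their bases up to signs.
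\item[(v)] Two left cells are $G$-conjugate if and only if they have the same residue sequence. Hence the $G\times G$-orbit of $w$ is determined by the residue sequences of the left cells of $w$ and $w^{-1}$.
\end{itemize}
\end{Thm}

Two questions left by \cite{Lo} motivate this theorem. The first, raised in Section 5.1 there, is whether Lusztig subgroups make sense for unequal parameters. In type $B$ they do, and (ii) defines them intrinsically. For $k=1$, Lusztig's parametrization identifies $H_\Gamma$ with $H_\sigma\times H_\sigma^\perp$, where $H_\sigma$ is his subgroup. The second question is what the cactus orbits are outside type $A$, where they are smaller than right cells. Part (iii) reduces this question from elements to left cells. For $k\notin\Z$ we answer it completely in Proposition \ref{Prop:generic}.

For Kazhdan--Lusztig cells, the description of the modules in (i) was conjectured by Lusztig and proved by Geck \cite{G1} under P1--P15, see also \cite{P}. The calculus of matchings that we use is that of Leclerc and Miyachi \cite{LM}. For $k=1$, intersections of cells were described using domino tableaux by Garfinkle \cite{Ga} and McGovern \cite{M}, and the ring $J$ is known from \cite{BFO}. Our residue idempotents and intertwiners are modelled on \cite{BK,BS}. The new points are the role of the cactus group, and the structure of $J$ in (ii)--(v) for every $k$ with no unproved hypothesis.

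This falls short of the main problem in the subject, which is to prove P1--P15 for all weighted Coxeter groups. We do not prove these conjectures, even in type $B$. Where they are open, Theorem \ref{Thm:main} concerns cells that we only know to refine the Kazhdan--Lusztig cells.

\subsection{Structure of the paper}
In Section \ref{S_J} we construct $J$ and the cactus action. Section \ref{S_B} collects the facts specific to type $B$. In Section \ref{S_proof} we prove Theorem \ref{Thm:main} by induction on $n$, and then treat $k\notin\Z$. Section \ref{S_ram} contains some consequences and open questions.

\section{Preliminaries on leading coefficients}\label{S_J}
This section applies to $W$ and to its standard parabolic subgroups.

\subsection{The algebra $J$}\label{SS_J}
Let $K$ be the field of real Puiseux series in $v^{-1}$, ordered so that $v$ is larger than every real number. It is real closed. Let $O\subset K$ be its valuation ring and $\m\subset O$ the maximal ideal.

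Put $T_w^*=T_{w^{-1}}$ and $\Tr(T_w)=\delta_{w,1}$. The $T_w$ are orthonormal for the form $\Tr(x^*y)$. The algebra $\Hecke$ is split semisimple over $\mathbb Q(v)$ \cite[9.3.5]{GP}. Each irreducible $\Hecke_K$-module $E$ embeds in $\Hecke_K$, so it has a basis in which $*$ is transposition. Write $\chi_E$ for the trace on $E$. Then
$$\Tr=\sum_E s_E^{-1}\chi_E,\qquad s_E\in f_Ev^{2a_E}(1+\m),$$
where $f_E>0$ and $a_E\in\Z$.

Let $\E\subset\Hecke_K$ consist of the elements whose matrices on all $E$ have entries in $O$. Put
$$J=\E/\m\E=\bigoplus_E\operatorname{End}(\bar E),\qquad \tr=\sum_Ef_E^{-1}\chi_{\bar E},$$
where $\bar E$ is the reduction of the $O$-span of the chosen basis. Since $\Tr(T_w^*T_w)=1$, the matrix of $v^{-a_E}T_w$ on $E$ has entries in $O$. Its reductions, for all $E$, define $t_w\in J$. Reducing the identity $\Tr(T_x^*T_y)=\delta_{x,y}$, we see that the $t_w$ form an orthonormal basis for the form $\tr(x^*y)$.

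In the same way, for $h\in\E$ with image $\bar h\in J$,
\begin{equation}\label{eq:red}
\Tr(T_y^*hT_w)\in O\quad\text{reduces to}\quad\tr(t_y^*\bar ht_w).
\end{equation}
So the matrix of left multiplication by $\bar h$ is the reduction of that of $h$. The same holds for right multiplication.

\subsection{Cells and integral elements}
The orthogonal complement of a left ideal of $J$ is a left ideal. So the subsets of $W$ that span left ideals form a Boolean algebra, and the left cells are its atoms. By a {\it projection} we mean a self-adjoint idempotent. We have $[\Gamma]=Je_\Gamma$ for a unique projection $e_\Gamma$, and $\sum_\Gamma e_\Gamma=1$. The multiplicity of $\bar E$ in $[\Gamma]$ is the rank of $e_\Gamma$ on $\bar E$. The space $e_{\Gamma'}Je_\Gamma$ has the basis $t_w$, $w\in\Gamma'^{-1}\cap\Gamma$.

The Kazhdan--Lusztig basis is congruent to the standard one modulo $v^{-1}$. So by (\ref{eq:red}), a left ideal of $\Hecke$ spanned by part of the former basis gives a left ideal of $J$ spanned by the corresponding $t_w$. Thus Kazhdan--Lusztig left cells are unions of left cells.

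Put $\Lambda=\Z((v^{-1}))\subset K$. We call an element of $J$ {\it integral} if it is the image of an element of $\E\cap\Hecke_\Lambda$. Such elements form a $*$-stable subring.

\begin{Lem}\label{Lem:int}
Let $u\in J$ be integral.
\begin{enumerate}
\item Left and right multiplication by $u$ have integer matrices in the basis $t_w$.
\item If $u^*u=1$, these are signed permutation matrices.
\item If $u$ is a projection, they are diagonal, and $u$ is a sum of some $e_\Gamma$.
\end{enumerate}
\end{Lem}
\begin{proof}
Part (1) follows from (\ref{eq:red}), because $O\cap\Lambda=\Z[[v^{-1}]]$. An orthogonal integer matrix is a signed permutation matrix. A symmetric idempotent integer matrix is diagonal, since $p_{ii}=\sum_jp_{ij}^2$. In (3), the ideal $Ju$ is therefore spanned by basis elements.
\end{proof}

Let $W_I$ be a standard parabolic subgroup and $J_I$ its algebra. Each $E$ is an orthogonal sum of irreducible modules for the parabolic subalgebra. So we get a unital $*$-homomorphism $J_I\to J$ with the usual branching multiplicities. It preserves integrality, and we regard it as an inclusion.

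If $x$ is shortest in $W_Ix$, then $T_{wx}=T_wT_x$ for $w\in W_I$. By (\ref{eq:red}), $J_I$ acts on the $t_{wx}$, $w\in W_I$, exactly as it acts on its own basis. Consequently:
\begin{equation}\label{eq:res}
\parbox{0.85\textwidth}{a left $J_I$-submodule of $J$ spanned by basis elements is a direct sum of left cell modules $[\gamma]$ of $W_I$, each spanned by a set $\gamma x$.}
\end{equation}
Symmetric statements hold on the right.

\subsection{The cactus action}\label{SS_cact}
The element $T_{w_I}^2$ is central in the parabolic subalgebra. Its eigenvalues have the form $v^{2m}$ with $m\in\Z$ \cite[9.2.2]{GP}. Differences of distinct powers of $v$ are units in $\Lambda$, so its spectral projectors $\pi_m$ lie in $\Hecke_\Lambda$. Following \cite{RW,DP}, consider the element $T_{w_I}\sum_mv^{-m}\pi_m$.

This is a self-adjoint involution, so it lies in $\E$. Conjugation by it induces the diagram automorphism of the parabolic subalgebra. Hence these elements satisfy the cactus relations. Their images define a homomorphism $\theta:\Cact_W\to J^\times$ with integral values, and $\theta(g)^*=\theta(g)^{-1}$.

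By Lemma \ref{Lem:int}, right and left multiplication by $\theta(g)$ permute the $t_w$ up to signs. This defines the actions of the first and the second copy of $\Cact_W$. Right multiplication preserves right ideals and carries left ideals to isomorphic ones. So the first copy preserves right cells, and it permutes left cells preserving the modules $[\Gamma]$. Under P1--P15 this is the action of \cite{Lo,B}, by the main theorem of \cite{DP}.

\section{Preliminaries on type $B$}\label{S_B}
\subsection{Jucys--Murphy elements}\label{SS_JM}
Write $T_j=T_{s_j}$, and put $X_1=T_0$, $X_{j+1}=T_jX_jT_j$. These elements are self-adjoint and commute. The product $X_1\cdots X_j$ is the standard basis element of the longest element of $W_j$.

The irreducible modules $E^\lambda$ are indexed by bipartitions $\lambda=(\lambda^1,\lambda^2)$ of $n$. The {\it residue} of a box in row $x$ and column $y$ is $y-x+k$ in $\lambda^1$, and $y-x$ in $\lambda^2$. We use Hoefsmit's seminormal form \cite[10.1]{GP}:
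\begin{itemize}
\item $E^\lambda$ has a basis $u_\bt$ indexed by the standard bitableaux of shape $\lambda$.
\item $X_ju_\bt=\pm v^{c(2r_j-k)}u_\bt$, where $r_j$ is the residue of the box containing $j$. The sign is $+$ for a box in $\lambda^1$ and $-$ for a box in $\lambda^2$.
\item For $j>0$, $T_ju_\bt$ is a combination of $u_\bt$ and $u_{s_j\bt}$. The latter is zero if $s_j\bt$ is not standard.
\item The restriction of $E^\lambda$ to $W_{n-1}$ is given by removing a box.
\end{itemize}
The eigenvalues determine $\bt$, so we may take the $u_\bt$ to be orthonormal.

Let $P_\br$ be the projection onto the span of the $u_\bt$ with residue sequence $\br=(r_1,\ldots,r_n)$. It is a polynomial over $\Lambda$ in the $X_j^2$. The element $\epsilon_j=X_j\sum_\br v^{-c(2r_j-k)}P_\br$ acts on $u_\bt$ by the sign above. We use the same letters for the images in $J$. They are integral, and
$$\theta(\tau_j)=\epsilon_1\cdots\epsilon_j.$$
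By Lemma \ref{Lem:int}, each left cell satisfies $e_\Gamma\leqslant P_\br$ for a unique $\br$. This is its residue sequence, and $r_n$ is its {\it last residue}. We put $Q_i=\sum_{r_n=i}P_\br$. Both $Q_i$ and $\epsilon_n$ commute with the algebra $J_{n-1}$ of $W_{n-1}$.

\begin{Lem}\label{Lem:intertw}
Let $\br$ be the residue sequence of a standard bitableau.
\begin{enumerate}
\item Suppose $|r_{n-1}-r_n|\geqslant2$, and let $\br'$ be obtained by swapping these two entries. There is an integral $\psi\in P_{\br'}JP_\br$ with $\psi^*\psi=P_\br$.
\item Suppose $r_{n-1}=r_n$. The element $\pi=(T_{n-1}+v^{-c})/(v^c+v^{-c})$ defines an integral projection that commutes with $P_\br$ and $J_{n-2}$, and $\epsilon_n\pi\epsilon_nP_\br=(1-\pi)P_\br$.
\end{enumerate}
\end{Lem}
\begin{proof}
Put $T=T_{n-1}$ and $\xi=v^c-v^{-c}$. Let $\bt$ have residue sequence $\br$. In both cases $\bt'=s_{n-1}\bt$ is standard. Write $Tu_\bt=xu_\bt+yu_{\bt'}$, and let $z=\pm v^{2c(r_{n-1}-r_n)}$ be the eigenvalue of $X_{n-1}X_n^{-1}$ on $u_\bt$. The relations $(T-\xi)X_n=X_{n-1}T$ and $T^2=1+\xi T$ give
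$$x=\frac{\xi}{1-z},\qquad y^2=1-\frac{\xi^2z}{(1-z)^2}.$$
In case (1) we get $y^2\in1+\m$, so the image of $P_{\br'}TP_\br$ is the required $\psi$.

In case (2), the entries $n-1$ and $n$ lie in different components. So $z=-1$ and $x=\xi/2$. Thus $2\pi-1=(2T-\xi)/(v^c+v^{-c})$ swaps the lines spanned by $u_\bt$ and $u_{\bt'}$, and $\epsilon_n$ has opposite signs on these lines. Finally, $T$ commutes with the Hecke algebra of $W_{n-2}$.
\end{proof}

\subsection{Symbols}\label{SS_symb}
A {\it family} consists of all $\lambda$ with a given multiset of residues. Its central idempotent is a sum of some $P_\br$, so it comes from $\Hecke_\Lambda$. If $k\notin\Z$, each family has one element.

Let $k\in\Z$. Put
$$B^1=\{\lambda^1_x-x+k\mid x\geqslant1\},\qquad B^2=\{\lambda^2_x-x\mid x\geqslant1\}.$$
Adding a box of residue $i$ to $\lambda^p$ replaces $i-1$ by $i$ in $B^p$. So the number of such boxes in $\lambda^p$ equals $|B^p\cap[i,\infty)|$, up to a constant independent of $\lambda$. Hence a family is the same thing as the function
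$$\nu(z)=|\{p\mid z\in B^p\}|.$$
Put $Z=\nu^{-1}(1)$ and $M=B^2\setminus B^1$. Then $|Z|=2r+k$, where $r=|M|$. The map $\lambda\mapsto M$ identifies the family with the set of $r$-element subsets of $Z$.

We need the following consequence of Lusztig's formulas \cite[22.14]{Lu2}:
\begin{equation}\label{eq:f}
\parbox{0.85\textwidth}{$a_E$ is constant on each family. We have $f_E=2^r$ if $k\in\Z$, and $f_E=1$ otherwise.}
\end{equation}
Lusztig reads these invariants at $v=0$, so his values for $E\otimes\mathrm{sgn}$ are ours for $E$. The sign twist replaces each residue $i$ by $k-i$ and preserves $r$, so it does not affect (\ref{eq:f}).

\subsection{Counting left cells}
\begin{Prop}\label{Prop:duflo}
The integral elements of $J$ are exactly the $\Z$-linear combinations of the $t_w$. For each left cell $\Gamma$ we have $e_\Gamma=\pm t_d$ for some $d\in\Gamma$, and $\tr(e_\Gamma)=1$. In particular, an integral projection $p$ is a sum of exactly $\tr(p)$ of the $e_\Gamma$.
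\end{Prop}
\begin{proof}
By Lemma \ref{Lem:int}(3), $t_w$ vanishes outside one family. Let $e\in\Hecke_\Lambda$ be the central idempotent of that family, and let $a$ be the common value of $a_E$ on it. Then $t_w$ is the image of $v^{-a}T_we$, so it is integral. The number $n_w=\tr(t_w)$ is the reduction of $v^a\Tr(T_we)\in O\cap\Lambda$, so it is an integer.

The characteristic polynomial of $T_w$ on $E$ has coefficients in $\Z[v^{\pm1}]$, because they lie in $\mathbb Q(v)$ and are integral over $\Z[v^{\pm 1}]$. So that of $t_w$ on $\bar E$ has coefficients in $\Z$. Let $z_1,\ldots,z_m$ be its nonzero roots. Then $\prod|z_i|\geqslant1$, so the mean of the $|z_i|$ is at least $1$. The Cauchy--Schwarz and Schur inequalities give
$$|\chi_{\bar E}(t_w)|\leqslant\sum|z_i|\leqslant\sum|z_i|^2\leqslant\chi_{\bar E}(t_w^*t_w).$$
Summing with weights $f_E^{-1}$, we get $|n_w|\leqslant\tr(t_w^*t_w)=1$.

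If $n_w\neq0$, equality holds throughout. Then $n_wt_w$ is normal and all its nonzero eigenvalues equal $1$. So it is an integral projection. It lies in a single $[\Gamma]$, hence it equals $e_\Gamma$, and its trace is $n_w^2=1$.

By orthonormality, $1=\sum_wn_wt_w$. So every $e_\Gamma$ arises in this way. This identity and Lemma \ref{Lem:int}(1) also show that an integral element has integer coordinates.
\end{proof}

Thus a direct sum of left cell modules, in which each $\bar E$ has multiplicity $m_E$, has exactly $\sum_Em_E/f_E$ summands.

\subsection{Adding a box}
Let $k\in\Z$. For a matching $\alpha$ put $[\alpha]=\sum_{M\in U(\alpha)}\bar E_M$. Let $F_i$ be the operator that adds a box of residue $i$ in all possible ways. The next lemma is the level two calculus of \cite{LM}.

\begin{Lem}\label{Lem:F}
Let $\alpha'$ be a matching for $W_{n-1}$. Then $F_i[\alpha']$ is either zero or $\kappa[\alpha]$ for a matching $\alpha$. Here $\kappa=2$ if $\{i-1,i\}$ is an arc of $\alpha'$, and $\kappa=1$ otherwise. For $n>0$, every matching $\alpha$ arises in this way. If $\{i-1,i\}$ is an arc of $\alpha$, it arises with this value of $i$.
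\end{Lem}
\begin{proof}
Let $\nu'$ be the family of $\alpha'$. A box can be added only if the pair $(\nu'(i-1),\nu'(i))$ is one of the following.

For $(2,0)$, the box can be added to either component. This creates the arc $\{i-1,i\}$.

For $(1,0)$ and $(2,1)$, the box can be added in exactly one way. A point of $Z$ moves by one step.

For $(1,1)$, the box can be added precisely when $M$ contains exactly one of $i-1,i$. Both points then leave $Z$. There are four subcases.
\begin{itemize}
\item If they form an arc, it disappears, and each term occurs twice.
\item If they lie on two different arcs, the other ends of these arcs become joined.
\item If exactly one of them is unmatched, the other end of the arc becomes unmatched.
\item If both are unmatched, the result is zero.
\end{itemize}
To see that we get a matching, draw arcs in the upper half-plane and unmatched points as vertical rays. The operation joins $i-1$ to $i$ and lifts the resulting curve off the axis, which creates no crossings.

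Conversely, let $\alpha$ have family $\nu$. If $\nu(i)>\nu(i-1)$ for some $i$, we can undo a one-step move or the disappearance of an arc. Otherwise $Z$ is an interval, and $r>0$ because $n>0$. An innermost arc then has the form $\{i-1,i\}$. Any arc of this form comes from the case $(2,0)$.
\end{proof}

\section{Cactus group actions}\label{S_proof}
We assume $k\in\Z$ until Section \ref{SS_gen}. The projections $e_\gamma Q_i$, where $\gamma$ is a left cell of $W_{n-1}$, are integral and sum to $1$. So each left cell $\Gamma$ satisfies $e_\Gamma\leqslant e_\gamma Q_i$ for a unique $\gamma$, where $i$ is its last residue. The multiplicities in $Je_\gamma Q_i$ are given by $F_i[\gamma]$. All inductions start with the trivial case $n=0$.

\subsection{Proof of (i)}\label{SS_i}
By induction $[\gamma]=[\alpha']$ for a matching $\alpha'$. By Lemma \ref{Lem:F}, $F_i[\gamma]=\kappa[\alpha]$. By (\ref{eq:f}), $\tr(e_\gamma Q_i)=\kappa$. If $\kappa=1$, then $e_\Gamma=e_\gamma Q_i$ and we are done.

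Let $\kappa=2$, and let $\alpha$ have $r$ arcs. The constituents of $[\Gamma]$ lie in $U(\alpha)$, and their multiplicities sum to $2^r$. It is enough to show that at least $2^r$ distinct constituents occur.

The space $Q_iJe_\Gamma$ is nonzero and spanned by basis elements. By (\ref{eq:res}), it is a sum of left cell modules of $W_{n-1}$. They belong to the family of $\gamma$, so each has $2^{r+1}$ distinct constituents by induction. On the other hand, each constituent of $[\Gamma]$ contributes two constituents to $Q_iJe_\Gamma$. This gives the required bound.

Every matching occurs, by induction and Lemma \ref{Lem:F}. More precisely, if $\{i-1,i\}$ is an arc of $\alpha$, then $\alpha=\alpha_\Gamma$ for some $\Gamma$ with last residue $i$. Finally, $H_\Gamma$ depends only on $[\Gamma]$, so the cactus group preserves it. From now on we write $U_\Gamma=U(\alpha_\Gamma)$.

\subsection{Proof of (ii)}\label{SS_ii}
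For $i\in\Z$ put
\begin{equation}\label{eq:sigma}
\sigma_i=\sum_\br P_\br\prod_{j:\,r_j=i}\epsilon_j.
\end{equation}
It acts on $\bar E^\lambda$ by $(-1)^N$, where $N$ is the number of boxes of residue $i$ in $\lambda^2$. So $\sigma_i$ is a central integral self-adjoint involution. Let $A=A_n$ be the group generated by the $\sigma_i$ and $-1$. It permutes the $t_w$ up to signs and preserves every left and right cell.

On a given family, $\sigma_i$ acts on $\bar E_M$ by $\pm(-1)^{|M\cap[i,\infty)|}$, with a sign independent of $M$. Hence, up to sign, every character of $\mathbb F_2^Z$ comes from an element of $A$.

By (i), $e_\Gamma Je_\Gamma$ is the algebra of real functions on $U_\Gamma$. The set $Ae_\Gamma$ is the group of affine functions $U_\Gamma\to\{\pm1\}$. It spans this algebra, and its quotient by $\pm1$ is $H_\Gamma^\vee$. Since $e_\Gamma=\pm t_d$, each element of $Ae_\Gamma$ is a basis element up to sign. Therefore
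\begin{equation}\label{eq:diag}
Ae_\Gamma=\{\pm t_w\mid w\in\Gamma\cap\Gamma^{-1}\}.
\end{equation}
Choose the signs so that these functions equal $1$ at a fixed point of $U_\Gamma$. Then they form a group isomorphic to $H_\Gamma^\vee$.

If $g\in\Cact_W$ stabilizes $\Gamma$, then $\theta(g)$ acts on $[\Gamma]$ as $e_\Gamma\theta(g)$, which belongs to (\ref{eq:diag}). Conversely, (\ref{eq:sigma}) shows that $\sigma_i$ acts on $[\Gamma]$ as a product of some $\epsilon_j$, and this product lies in $\theta(G)$. This proves (ii).

\subsection{Proof of (iii) and (iv)}
Call $\Gamma$ and $\Gamma'$ {\it equivalent} if there is an integral $u$ with $u^*u=e_\Gamma$ and $uu^*=e_{\Gamma'}$. Right multiplication by $u$ is then an isometric isomorphism $[\Gamma']\to[\Gamma]$ with an integer matrix. So it matches the bases up to signs. It also preserves right cells and commutes with $A$.

\begin{Prop}\label{Prop:trans}
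Let $\Gamma,\Gamma'$ be left cells.
\begin{enumerate}
\item The set $\Gamma'^{-1}\cap\Gamma$ is empty or a single $A$-orbit.
\item If $[\Gamma]\cong[\Gamma']$, then $\Gamma$ and $\Gamma'$ are equivalent.
\end{enumerate}
\end{Prop}
\begin{proof}
By (i), $e_{\Gamma'}Je_\Gamma$ is a sum of lines indexed by $U_\Gamma\cap U_{\Gamma'}$. The group $A$ acts on these lines by distinct characters. So for a nonempty intersection, (1) holds if and only if some $t_w$ in this space has a nonzero component in every line.

We first deduce (2) from (1) for the same $n$. If $U_\Gamma=U_{\Gamma'}$, the orbit in (1) has $|H_\Gamma|$ elements, so $H_\Gamma^\vee$ acts freely on it. Take $w$ in the orbit. Then $\tr(\sigma t_w^*t_w)=0$ whenever $\sigma\in A$ is nonconstant on $U_\Gamma$. So the function $t_w^*t_w$ is constant on $U_\Gamma$. Its trace is $1$, hence $t_w^*t_w=e_\Gamma$. Similarly $t_wt_w^*=e_{\Gamma'}$.

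Now we prove (1), assuming both statements for $W_{n-1}$. We may suppose that the intersection is nonempty, so that both cells belong to one family $\nu$. Let $i$ and $j$ be the last residues of $\Gamma'$ and $\Gamma$, and write
$$e_{\Gamma'}\leqslant e_{\gamma'}Q_i,\qquad e_\Gamma\leqslant e_\gamma Q_j.$$

{\it Step 1.} Suppose that $\{i-1,i\}$ is not an arc of $\alpha_\Gamma$. The $J_{n-1}$-module $Q_iJe_\Gamma$ is nonzero. Its constituents are obtained from those of $[\Gamma]$ by removing a box of residue $i$. The following table gives their number, with multiplicities, and their common value of $f$.
$$\begin{array}{c|c|c}
(\nu(i-1),\nu(i))&\text{number}&f\\ \hline
(0,2)&2^{r+1}&2^{r+1}\\
(0,1)\text{ or }(1,2)&2^r&2^r\\
(1,1)&\leqslant2^{r-1}&2^{r-1}
\end{array}$$
In the last row, only the sets $M\in U_\Gamma$ containing exactly one of $i-1,i$ contribute. They make up at most half of $U_\Gamma$, because these two points do not form an arc.

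By (\ref{eq:res}) and Proposition \ref{Prop:duflo}, $Q_iJe_\Gamma$ is a single left cell module, spanned by a set $\gamma_1x$. Hence
$$\Gamma'^{-1}\cap\Gamma\subset(\gamma'^{-1}\cap\gamma_1)x.$$
By induction, any two elements $w,w'$ of the left-hand side satisfy $\sigma t_w=\pm t_{w'}$ for some $\sigma\in A_{n-1}$. Left multiplication by $\sigma$ is a signed permutation, so it permutes the right cells of $W$. It must stabilize $\Gamma'^{-1}$. Thus $\sigma e_{\Gamma'}$ is, up to sign, a basis element of $e_{\Gamma'}Je_{\Gamma'}$. By (\ref{eq:diag}) it lies in $Ae_{\Gamma'}$. So $w$ and $w'$ are in the same $A$-orbit.

Applying $*$, we also get (1) when $\{j-1,j\}$ is not an arc of $\alpha_{\Gamma'}$.

{\it Step 2.} In the remaining case, $\nu$ equals $1$ at $i-1,i,j-1,j$. So both cells arise from the case $(2,0)$ of Lemma \ref{Lem:F}. In particular, $e_\Gamma=e_\gamma Q_j$, and both $\{i-1,i\}$ and $\{j-1,j\}$ are arcs of $\alpha_\Gamma$. We now reduce to the case $i=j$.

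If $i\neq j$, these two arcs are disjoint. So $|i-j|\geqslant2$, and $\{i-1,i\}$ is an arc of $\alpha_\gamma$. By Section \ref{SS_i}, there is a left cell $\gamma_0$ of $W_{n-1}$ with last residue $i$ and $[\gamma_0]\cong[\gamma]$. By induction, $\gamma_0$ is equivalent to $\gamma$. Since $Q_j$ commutes with $J_{n-1}$, the cell $\Gamma$ is equivalent to the cell $\Gamma_0$ with $e_{\Gamma_0}=e_{\gamma_0}Q_j$.

The residue sequence of $\Gamma_0$ ends in $(i,j)$. Take $\psi$ from Lemma \ref{Lem:intertw}(1). Then $\psi e_{\Gamma_0}\psi^*$ is an integral projection of trace $1$. So it belongs to a left cell that is equivalent to $\Gamma$ and has last residue $i$. We may replace $\Gamma$ by this cell.

{\it Step 3.} Now $e_\Gamma=e_\gamma Q_i$ and $e_{\Gamma'}=e_{\gamma'}Q_i$. The sets $U_\Gamma$ and $U_{\Gamma'}$ are obtained from $U_\gamma$ and $U_{\gamma'}$ by adjoining one of $i-1,i$ to each subset. So $U_\gamma\cap U_{\gamma'}$ is nonempty.

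Let $u$ be a basis element of $e_{\gamma'}J_{n-1}e_\gamma$. By induction it is nonzero on every module in $U_\gamma\cap U_{\gamma'}$. Hence the integral element $uQ_i\in e_{\Gamma'}Je_\Gamma$ is nonzero on every module in $U_\Gamma\cap U_{\Gamma'}$.

Each module for $W_{n-1}$ gives rise to two modules for $W_n$, and $f$ is doubled. So $uQ_i$ has the same norm as $u$, namely $1$. By Proposition \ref{Prop:duflo}, it equals $\pm t_w$ for some $w$. This proves (1).
\end{proof}

Part (2) of the proposition gives (iv). Part (1) and Section \ref{SS_ii} give the first claim of (iii). For the second, let $x,y$ lie in one right cell, and let $g\in\Cact_W$ carry the left cell of $x$ to that of $y$. Then $g$ carries $x$ into the same left and right cell as $y$, and the first claim applies. The converse is clear.

\subsection{Proof of (v)}
The group $\theta(G)$ commutes with every $P_\br$, so $G$ preserves residue sequences. Conversely, let $\Gamma$ and $\Gamma'$ have the same residue sequence, with last residue $i$. By induction we can move $\Gamma'$ by $\langle\tau_1,\ldots,\tau_{n-1}\rangle$ so that $e_\Gamma,e_{\Gamma'}\leqslant e_\gamma Q_i$ for the same $\gamma$. If $\kappa=1$, then $\Gamma=\Gamma'$.

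If $\kappa=2$, then $e_\gamma Q_i$ is the sum of the projections of two cells. We show that conjugation by $\epsilon_n$ swaps them. The pair $\{i-1,i\}$ is an arc of $\alpha_\gamma$. So, by Section \ref{SS_i} and Proposition \ref{Prop:trans}(2), $\gamma$ is equivalent to a cell with last residue $i$. An equivalence lies in $J_{n-1}$ and hence commutes with $\epsilon_n$ and $Q_i$. So we may assume that $\gamma$ itself has last residue $i$.

Then $\gamma$ arises from the case $(2,0)$ of Lemma \ref{Lem:F}. Therefore $p=e_\gamma Q_i$ equals $e_{\gamma''}P_\br$, where $\gamma''$ is a left cell of $W_{n-2}$ and $\br$ ends in $(i,i)$. By Lemma \ref{Lem:intertw}(2), $p\pi$ and $p(1-\pi)$ are integral projections swapped by $\epsilon_n$. Each has trace $1$, so they are the projections of the two cells.

This proves the first claim of (v). The second follows from the first and (iii), because the two copies of $G$ move left and right cells independently. The proof of Theorem \ref{Thm:main} is complete.

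\subsection{Non-integral $k$}\label{SS_gen}
\begin{Prop}\label{Prop:generic}
Let $k\notin\Z$. Then the left cells are indexed by standard bitableaux, their modules are irreducible, and $G$ acts trivially on $W$. A right cell whose module has shape $\lambda$ splits into $\sum_\mu c^\mu_{\lambda^1,\lambda^2}$ orbits of $\Cact_W$, where the $c^\mu_{\lambda^1,\lambda^2}$ are Littlewood--Richardson coefficients.
\end{Prop}
\begin{proof}
A residue sequence now determines the bitableau. So each nonzero $P_\br$ has rank $1$ and trace $1$, and it is the projection of a left cell. Each $\epsilon_j$ is a signed sum of the $P_\br$, so it acts diagonally. Hence the action of $\Cact_W$ on $W$ has the same orbits as that of the cactus group of $\mathfrak S_n=\langle s_1,\ldots,s_{n-1}\rangle$.

A right cell of shape $\lambda$ meets each left cell of shape $\lambda$ exactly once. So it is enough to count orbits on these left cells. Each of them satisfies $e_\Gamma\leqslant e_\gamma$ for a unique left cell $\gamma$ of $\mathfrak S_n$. If $\gamma$ has shape $\mu$, the number of such $\Gamma$ is the multiplicity of $\mu$ in the restriction of $E^\lambda$, which is $c^\mu_{\lambda^1,\lambda^2}$.

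By \cite[Theorem 1.1(iv)]{Lo}, the cactus group of $\mathfrak S_n$ is transitive on each right cell of $\mathfrak S_n$, and hence on the left cells of a given shape. The module $[\gamma]$ is irreducible, so an element $g$ stabilizing $\gamma$ satisfies $e_\gamma\theta(g)=\pm e_\gamma$. Thus $g$ fixes every $\Gamma$ with $e_\Gamma\leqslant e_\gamma$. The count follows.
\end{proof}

\section{Ramifications}\label{S_ram}
\subsection{Convolution models}
For $k=1$, each block of $J$ is the convolution ring of equivariant vector bundles on the square of a finite set \cite{BFO}. In such a ring every left cell meets every right cell.

This fails for integral $k\geqslant2$ and $n\geqslant k+1$. Take a family with $r=1$ and $Z=\{z_1<\dots<z_{k+2}\}$. By (i), its left cells correspond to the arcs $\{z_j,z_{j+1}\}$. Cells for consecutive arcs have a common constituent, but cells for the first and the last arc have none. So the Lusztig subgroups exist for unequal parameters, although the convolution model does not.

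\subsection{Kazhdan--Lusztig cell modules}
Assume P1--P15. Then $\Hecke$ acts on $[\Gamma]$ through Lusztig's homomorphism to $J$ \cite[18.9]{Lu2}, and the $t_w$ correspond to the Kazhdan--Lusztig basis. So (iv) says that in type $B$ the character of a left cell determines the cell module together with its basis, up to signs.

\subsection{Open questions}
For integral $k$, parts (iii) and (v) reduce the classification of cactus orbits to an equivalence relation on residue sequences. We have not determined this relation. Proposition \ref{Prop:generic} shows that for unequal parameters a cactus orbit of left cells can be much smaller than an isomorphism class.

Our argument depends on the Jucys--Murphy elements having simple spectrum. It would be interesting to know whether, for the exceptional groups, every invertible basis element of $e_\Gamma Je_\Gamma$ comes from the cactus group.

\end{document}
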